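# A short proof of the rigidity of rotating vortices with an elliptical interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hmidi, Mateu and Verdera proved that a uniformly rotating two-layer vortex with an elliptical inner interface is one of the confocal vortices of Polvani and Flierl. We give a short, self-contained proof. Confocality follows because a certain rational function is a monomial, and the parameter relations are Vieta's formulas for one quadratic. In a separate section we treat circular interfaces and the case where the outer interface is assumed to be an ellipse.

## 1. Introduction

Let $D_1,D_2\subset\mathbb C$ be bounded domains whose boundaries $\Gamma_1,\Gamma_2$ are $C^1$ Jordan curves, with $\overline{D_2}\subset D_1$. Consider the planar Euler equation $\partial_t\omega+u\cdot\nabla\omega=0$, $u=\nabla^\perp\Delta^{-1}\omega$, with initial vorticity
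$$\omega_0=\chi_{D_1}+(\alpha-1)\chi_{D_2},\qquad \alpha\in\mathbb R\setminus\{1\}.$$
The condition $\alpha\ne1$ says that $\Gamma_2$ really is an interface. It is a standing assumption in [HMV, §3] as well. We say that $\omega_0$ *rotates uniformly* if its weak solution, which is unique by Yudovich's theorem [Y], is
$$\omega(t,z)=\omega_0\big(p+e^{-i\Omega t}(z-p)\big)$$
for some $p\in\mathbb C$ and $\Omega\in\mathbb R$. If $\Gamma_j$ is an ellipse with semi-axes $a_j\ge b_j$, put $Q_j=(a_j-b_j)/(a_j+b_j)$.

**Theorem A** ([HMV, Theorem 2]). *Let $\Gamma_2$ be a noncircular ellipse. Then $\omega_0$ rotates uniformly with angular velocity $\Omega$ if and only if $\Gamma_1$ is an ellipse with the same foci as $\Gamma_2$ and*
$$\Omega=\alpha\,\frac{Q_2^2-1}{4Q_2^2},\qquad Q_1=Q_2\Big(\frac{\alpha}{Q_2^2}+1-\alpha\Big),\qquad \frac{Q_2^2}{Q_2^2-1}<\alpha<0. \tag{1}$$
*The centre of rotation is then the common centre of the ellipses.*

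### Previous work

Polvani and Flierl [PF] found these generalizations of Kirchhoff's vortex using elliptic coordinates, assuming confocal interfaces from the start. The rigidity statement is due to Hmidi, Mateu and Verdera [HMV], and theirs is the only proof I know. It is still the reference given in [XZ]. The recent monograph [H] treats elliptical patches by Cauchy transforms and conformal maps, but concentrates on simply connected patches.

The proof in [HMV] has four stages.

1. Cauchy integrals, an inverse problem and a centre-of-mass argument show that $\Gamma_1$ is an ellipse with axes parallel to those of $\Gamma_2$.
2. An exterior Dirichlet problem, a Laurent expansion to order $w^{-7}$ and an elimination among three polynomial equations show that the centres coincide.
3. A second exterior Dirichlet problem gives confocality.
4. A nonlinear system for the parameters is solved by cases.

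### What is new

Sections 2 and 3 contain a complete proof of Theorem A. Our Step 1 uses the same idea as the first stage above, but needs no information about axes or centres. The main simplifications come afterwards.

- The transition map between the exterior conformal coordinates of the two ellipses is rational and has no zeros or poles in $\mathbb C\setminus\{0\}$. This gives the common centre, axes and foci at once, without computing any coefficient.
- The two boundary conditions then say that $Q_1$ and $Q_2$ are the roots of one quadratic. This gives the necessity and sufficiency of (1) together.

We use only textbook complex analysis and potential theory, and no result of [HMV].

Section 4 is not needed for Theorem A. It proves the following complement.

**Theorem B.** *Suppose that $\omega_0$ rotates uniformly.*

*(i) If one interface is a circle, the other is a concentric circle.*

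*(ii) If $\Gamma_1$ is a noncircular ellipse, then $\Gamma_2$ is a confocal ellipse, and hence (1) holds.*

Part (i) is [HMV, Theorem 1]. Part (ii) is conjectured in the second remark after [HMV, Theorem 2], and I know of no earlier proof. All references to [HMV] are to its arXiv version.

## 2. Potentials and ellipses

Write $\partial=\partial/\partial z$. For a domain $D$ enclosed by a $C^1$ Jordan curve, put
$$U(z)=\frac1\pi\int_D\log|z-\xi|^2\,dA(\xi),\qquad C(z)=\partial U(z)=\frac1\pi\int_D\frac{dA(\xi)}{z-\xi},\qquad m=\frac{|D|}{\pi}.$$
Then $U\in C^1(\mathbb C)$ and $\Delta U=4\chi_D$. Thus $U$ is real-analytic off $\partial D$, the function $C-\bar z$ is holomorphic in $D$, and $C$ is holomorphic outside $\overline D$. At infinity, $U=m\log|z|^2+o(1)$ and $C=m/z+O(|z|^{-2})$. We write $U_j,C_j,m_j$ when $D=D_j$.

### The rotation condition

Put $\beta=1-\alpha\neq0$ and
$$\Phi=U_1-\beta U_2-2\Omega|z-p|^2 .$$
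The velocity induced by $\omega_0$, minus the rigid velocity $\Omega(z-p)^\perp$, is $\frac14\nabla^\perp\Phi$. So $\omega_0$ rotates about $p$ with angular velocity $\Omega$ exactly when $\operatorname{div}(\omega_0\nabla^\perp\Phi)=0$ in the sense of distributions. For a test function $\varphi$, Green's formula gives
$$\int\omega_0\,\nabla^\perp\Phi\cdot\nabla\varphi\,dA=-\oint_{\Gamma_1}\varphi\,d\Phi+\beta\oint_{\Gamma_2}\varphi\,d\Phi .$$
The curves are disjoint, so uniform rotation is equivalent to the familiar condition
$$\Phi\ \text{ is constant on each of }\Gamma_1,\ \Gamma_2. \tag{2}$$

### Ellipses

Every ellipse, circles included, is the image of a circle $|w|=r$ under a *Joukowski map*
$$f(w)=c+w+\frac kw,\qquad |k|<r^2 .$$
This map sends $|w|>r$ conformally onto the exterior of the ellipse. The foci are $c\pm2\sqrt k$ and the semi-axes are $r\pm|k|/r$. Hence $Q=|k|/r^2$ and $m=r^2-|k|^2/r^2$.

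The following lemma is classical. Part (b) is the planar converse of Newton's theorem on ellipsoids; compare [D] and [HMV, Proposition 5]. Proving it by conformal mapping is a known device from Eshelby's inclusion problem; compare [RS].

**Lemma.** *(a) If $\partial D$ is the ellipse above, then*
$$C(z)=\overline{z-c}-\frac{\bar k}{r^2}(z-c)\quad(z\in\overline D),\qquad C(f(w))=\frac mw\quad(|w|\ge r). \tag{3}$$
*In particular, $U$ is a quadratic polynomial on $\overline D$.*

*(b) Conversely, if $U$ is a quadratic polynomial on $D$, then $\partial D$ is an ellipse.*

*Proof.* (a) Since $\bar w=r^2/w$ on $|w|=r$, the two right-hand sides in (3) agree on $\partial D$. Together they define a continuous function on $\mathbb C$. Its difference with $C$ is continuous, holomorphic off $\partial D$, and tends to $0$ at infinity. This difference vanishes by the theorems of Morera and Liouville.

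(b) We have $C=\bar z-qz-s$ on $\overline D$ for some constants $q,s$. Let $f(w)=w+\sum_{n\ge0}c_nw^{-n}$ be the Riemann map from a domain $|w|>r$ onto the exterior of $D$. By Carathéodory's theorem it extends to a homeomorphism of the closures. For $w=re^{i\theta}$,
$$\overline{f(w)}=qf(w)+s+C(f(w)).$$
The function $C\circ f$ is holomorphic in $|w|>r$ and vanishes at infinity. So the right side has no Fourier mode $e^{in\theta}$ with $n\ge2$, and therefore $c_n=0$ for $n\ge2$. The Jordan curve $\partial D$ is thus the image of a circle under the real-affine map $w\mapsto c_0+w+c_1\bar w/r^2$, so it is an ellipse. ∎

## 3. Proof of Theorem A

Translations, rotations and dilations preserve the Euler equation and the numbers $\alpha,\Omega,Q_j$. We may therefore assume that $\Gamma_2$ has foci $\pm2$, so that its Joukowski map is $f_2(w)=w+1/w$, $|w|\ge r_2>1$. In Steps 1 and 2 we assume (2).

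### Step 1. The outer curve is an ellipse

Let $\rho$ be the quadratic polynomial that vanishes on $\Gamma_2$ and satisfies $\Delta\rho=4$. The function $\Phi-(\alpha-2\Omega)\rho$ is harmonic in $D_2$ and constant on $\Gamma_2$, hence constant in $D_2$. By part (a) of the Lemma,
$$U_1=\Phi+\beta U_2+2\Omega|z-p|^2$$
is a quadratic polynomial in $D_2$. By real-analyticity it is the same polynomial throughout $D_1$. By part (b), $\Gamma_1$ is an ellipse.

### Step 2. The ellipses are confocal

Let $f_1(w)$, $|w|\ge r_1$, be the Joukowski map of $\Gamma_1$. By (2) and the Lemma, $U_2$ agrees on $\Gamma_1$ with a polynomial in $z,\bar z$. So $U_2(f_1(w))-m_2\log|w|^2$ is a bounded harmonic function in $|w|>r_1$ whose boundary values are a real trigonometric polynomial. By uniqueness for the Dirichlet problem, there is a polynomial $P$ such that
$$U_2(f_1(w))=m_2\log|w|^2+2\operatorname{Re}P(1/w),\qquad |w|>r_1. \tag{4}$$
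Applying $\partial/\partial w$ gives
$$C_2(f_1(w))\,f_1'(w)=\frac{m_2}{w}-\frac{P'(1/w)}{w^2}. \tag{5}$$
Thus $C_2\circ f_1$ is a rational function. By (3), so is
$$g:=f_2^{-1}\circ f_1=\frac{m_2}{C_2\circ f_1}.$$
The identity
$$g+\frac1g=f_1$$
holds for $|w|>r_1$, and hence as an identity of rational functions. Since $f_1$ is finite on $\mathbb C\setminus\{0\}$, the function $g$ has no zeros or poles there. So $g$ is a monomial. Since $g(w)/w\to1$ at infinity, $g(w)=w$. Therefore $f_1=f_2$, and the ellipses are confocal.

### Step 3. Which confocal pairs rotate

Now let $\Gamma_1,\Gamma_2$ be any nested ellipses with foci $\pm2$. They are given by $z=w+1/w$, $|w|=r_j$, with $1<r_2<r_1$. We have
$$Q_j=r_j^{-2},\qquad 0<Q_1<Q_2<1,\qquad m_2=Q_2^{-1}-Q_2 .$$
Write $\simeq$ for equality up to an additive constant. Integrating (3) gives
$$U_1\simeq|z|^2-Q_1\operatorname{Re}z^2\quad\text{on }\overline{D_1},\qquad U_2\simeq m_2\big(\log|w|^2+\operatorname{Re}w^{-2}\big)\quad\text{on }\mathbb C\setminus D_2 .$$
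Both formulas hold on both curves. On $\Gamma_j$, with $w=r_je^{i\theta}$,
$$|z|^2\simeq2\cos2\theta,\qquad \operatorname{Re}z^2\simeq(Q_j+Q_j^{-1})\cos2\theta,\qquad \operatorname{Re}w^{-2}=Q_j\cos2\theta .$$
Hence, on $\Gamma_j$,
$$\Phi\simeq-\frac{T(Q_j)}{Q_j}\cos2\theta+4\Omega\big(a_j\operatorname{Re}p\,\cos\theta+b_j\operatorname{Im}p\,\sin\theta\big),$$
where
$$T(X)=(Q_1+\beta m_2)X^2-(2-4\Omega)X+Q_1 .$$

So (2) holds if and only if $\Omega p=0$ and $T(Q_1)=T(Q_2)=0$. Since $T(0)=Q_1$, the condition on $T$ means that $T(X)=(X-Q_1)(X-Q_2)/Q_2$. Comparing coefficients, this reads $Q_1+\beta m_2=1/Q_2$ and $2-4\Omega=1+Q_1/Q_2$, that is,
$$Q_1=Q_2+\alpha\,(Q_2^{-1}-Q_2),\qquad \Omega=\frac14\Big(1-\frac{Q_1}{Q_2}\Big).$$
These are equivalent to the two equalities in (1). Given the formula for $Q_1$, the inequalities in (1) say exactly that $0<Q_1<Q_2$. Finally $\Omega>0$, so $\Omega p=0$ means $p=0$. This proves both directions of Theorem A. ∎

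The total vorticity is $\pi(m_1-\beta m_2)=\pi(Q_1^{-1}-Q_2^{-1})>0$. By symmetry, $p=0$ is therefore also the centre of mass of $\omega_0$.

## 4. Proof of Theorem B

Formulas (4) and (5) used only (2) and the fact that $\Gamma_1$ is an ellipse, so they are available here.

We also use *boundary uniqueness*: a function that is holomorphic on one side of a $C^1$ arc and tends to zero on the arc vanishes identically. To see this, extend it by zero and apply Morera's theorem. As in [HMV], we work with a Schwarz function $S$, an analytic function equal to $\bar z$ on the curve.

### (i) Circles

If $\Gamma_2$ is a circle, then in Step 1 both $\rho$ and $U_2|_{D_2}$ equal $|z|^2$ plus an affine function. Hence so does $U_1|_{D_1}$, and the Lemma shows that $\Gamma_1$ is an ellipse with $k=0$. In either case of (i) we may thus assume that $\Gamma_1$ is a circle centred at $0$, so that $f_1(w)=w$.

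By analytic continuation, (4) and (5) hold with $w=z$ on $\mathbb C\setminus(\overline{D_2}\cup\{0\})$. In particular, $C_2$ agrees there with a rational function $R$ whose only pole is $0$. Since $C_2$ is bounded, $0\in D_2$. The function $S=\bar z-C_2+R$ is meromorphic in $D_2$, continuous up to $\Gamma_2$, and equal to $\bar z\neq0$ on $\Gamma_2$.

By (4) and $\beta m_2\ne0$, condition (2) on $\Gamma_2$ has the form
$$\log|z|^2=L(z,\bar z),$$
where $L$ is a Laurent polynomial in two variables. The function $M=L(z,S)$ is meromorphic in $D_2$ and continuous up to $\Gamma_2$. We have $zS=e^M$ on $\Gamma_2$. By boundary uniqueness, this identity holds in $D_2$ away from the finitely many poles of $S$ and $M$.

A pole of $M$ would be an essential singularity of the meromorphic function $zS$. So $M$ is holomorphic in $D_2$. It is real on $\Gamma_2$, hence constant. Thus $|z|$ is constant on $\Gamma_2$. ∎

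### (ii) An outer ellipse

Normalize so that $f_1(w)=w+1/w$. We show that the Schwarz function of $\Gamma_2$ is algebraic. The logarithm in (4) will then force $|w|$ to be constant, as in (i).

**The Schwarz function.** Outside $\overline{D_1}$, put $z=f_1(w)$ and $\sigma=w-1/w$. Then
$$\sigma^2=z^2-4,\qquad w^{\pm1}=\frac{z\pm\sigma}2,\qquad \frac{dw}{dz}=\frac w\sigma .$$
By (5), $C_2=A(z)+B(z)/\sigma$ for some polynomials $A,B$. Here $B\not\equiv0$, because $C_2\sim m_2/z$ at infinity. Define
$$R=C_2-A\quad\text{on }\mathbb C\setminus D_2,\qquad H=\bar z-C_2+A\quad\text{on }\overline{D_2}.$$
Both functions are continuous, and holomorphic in the interior of their domains. On $\Gamma_2$ we have $H+R=\bar z$. By analytic continuation, $(z^2-4)R^2=B^2$ on $\mathbb C\setminus D_2$.

Let $Z$ be the finite set consisting of $\pm2$ and the zeros of $B$. Fix $z_0\in\Gamma_2\setminus Z$ and a small disc $V$ about $z_0$. Then $R$ extends to $V$ as $B/\sigma$, where $\sigma$ now denotes a suitable branch of $\sqrt{z^2-4}$ on $V$. Put $w=(z+\sigma)/2$ on $V$, and put $S=H+R$ on $V\cap\overline{D_2}$.

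On $V\setminus D_2$, the function $U_2$ agrees up to a constant with the right side of (4), since both have $\partial$-derivative $A+B/\sigma$. So there
$$\Phi=\lambda z\bar z+h(z)+\overline{h(z)},\qquad\lambda=1-2\Omega,$$
where $h$ is holomorphic on $V$ and satisfies
$$h=-\beta m_2\log w+(\text{a polynomial in }z,\sigma),\qquad h'=\ell-\beta R .$$
The polynomial $\ell(z)=2\Omega\bar p-Q_1z-\beta A(z)$ does not depend on $z_0$.

For a holomorphic function $F$, write $F^*(z)=\overline{F(\bar z)}$. After shrinking $V$, condition (2) and boundary uniqueness give
$$\lambda zS+h(z)+h^*(S)=\text{const}\qquad\text{in }V\cap D_2 . \tag{6}$$
Put $\tau=\sigma^*(S)$, so that $\tau^2=S^2-4$. Differentiating (6) gives
$$\Big(\lambda z+\ell^*(S)-\frac{\beta B^*(S)}{\tau}\Big)S'+\lambda S+\ell-\beta R=0, \tag{7}$$
and eliminating $\tau$ gives
$$(S^2-4)\Big[\big(\lambda z+\ell^*(S)\big)S'+\lambda S+\ell-\beta R\Big]^2=\big(\beta B^*(S)\,S'\big)^2 . \tag{8}$$

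**Equation (8) also holds with $-R$ in place of $R$ and $H-R$ in place of $S$.** Both $R^2$ and $R'/R$ are rational functions of $z$. Substituting $S=H+R$ therefore puts (8) in the form $F_0+F_1R=0$. Here $F_0,F_1$ are polynomials in $H,H'$ with coefficients in $\mathbb C(z)$. They are meromorphic in all of $D_2$ and do not depend on $z_0$.

If $F_1\not\equiv0$, then $-F_0/F_1$ continues $R$ into $D_2$ across every point of $\Gamma_2\setminus Z$. Then $B/R$ is a single-valued branch of $\sqrt{z^2-4}$ on $\mathbb C\setminus Z$, which is impossible near $z=2$. So $F_0\equiv F_1\equiv0$. Hence $F_0-F_1R=0$ too, as claimed.

**The function $H$ is algebraic.** Work in the field of meromorphic functions on $V\cap D_2$. Suppose that $H$ is transcendental over the subfield $K=\mathbb C(z,\sigma)$, and put $S_\pm=H\pm R$. For either sign the right side of (8) is nonzero, so $S_\pm^2-4$ has a square root $\tau_\pm\in K(H,H')$. We may take $\tau_+=\tau$.

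As a polynomial in $H$ over $K$, the product $(S_+^2-4)(S_-^2-4)$ has the four roots $\pm2\pm R$. They are distinct because $R$ is nonconstant. So neither this product nor either of its two factors is a square in $K(H)$:
$$\tau_+,\ \tau_-,\ \tau_+\tau_-\ \notin K(H). \tag{9}$$
In particular, the coefficient of $S'$ in (7) is nonzero. Solving (7) for $S'$ shows that $H'\in K(H,\tau_+)$. Therefore $\tau_-=\mu+\nu\tau_+$ with $\mu,\nu\in K(H)$. Squaring gives $\mu\nu=0$. Both $\mu=0$ and $\nu=0$ contradict (9). So $H$ is algebraic over $K$, and hence over $\mathbb C(z)$.

**Conclusion.** The functions $S$, $\tau$ and $v=(S+\tau)/2$ are now algebraic, and $v=\bar w$ on $\Gamma_2\cap V$. By (6) and the form of $h$, a branch $G$ of $\log(wv)$ is a polynomial in $z,\sigma,S,\tau$. So $G$ and $N=e^G=wv$ are both algebraic, and hence meromorphic on a common compact Riemann surface.

If $N$ were nonconstant, it would have a zero on this surface. The exact differential $dG=dN/N$ would have a nonzero residue there, which is impossible. Thus $N$ is constant, and $|w|$ is constant on $\Gamma_2\cap V$.

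It follows that
$$|z-2|+|z+2|=2\big(|w|+|w|^{-1}\big)$$
is locally constant on $\Gamma_2\setminus Z$. By continuity it is constant on $\Gamma_2$. Being a Jordan curve, $\Gamma_2$ is an ellipse with foci $\pm2$. ∎
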